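# A short existence proof for obstacle problems with measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dall'Aglio and Leone on existence and uniqueness for Obstacle Problems with a measure datum and an arbitrary admissible obstacle. The solution is an increasing limit of solutions of Variational Inequalities, shifted by the potential of the datum. A single test function gives both its minimality and the bound on the obstacle reaction. Consistency with the classical theory follows from the same lemma.

## 1. Introduction

This note gives a new proof of the main result of Dall'Aglio and Leone [4], the solvability of the obstacle problem for a linear elliptic operator when the datum is a bounded measure. We keep their hypotheses, which we now describe.

Let $\Omega\subset\mathbb R^N$ be bounded and open. We assume it is regular, meaning that $|B_r(x)\setminus\Omega|>\alpha|B_r(x)|$ for some $\alpha>0$, all $x\in\partial\Omega$ and all small $r$. Let $\mathcal Au=-\operatorname{div}(A(x)\nabla u)$, where the matrix $A$ is bounded, measurable and uniformly elliptic, but not necessarily symmetric. On $H^1_0(\Omega)$ we put
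$$
\|u\|=\|\nabla u\|_{L^2(\Omega)},\qquad a(u,v)=\int_\Omega A\nabla u\cdot\nabla v\,dx .
$$
Thus $a(u,u)\ge\gamma\|u\|^2$ and $|a(u,v)|\le M\|u\|\,\|v\|$ for some constants $\gamma,M>0$.

Since thin obstacles are allowed, the constraint is imposed quasi everywhere (q.e.), that is, outside a set of zero capacity. Functions of $H^1_0(\Omega)$ are identified with their quasi continuous representatives. An inequality between quasi continuous functions that holds a.e. also holds q.e. (see [5], Chapter 4). For any $\psi:\Omega\to\overline{\mathbb R}$, let $K_\psi$ be the set of quasi continuous functions $v$ with $v\ge\psi$ q.e.

Given $F\in H^{-1}(\Omega)$, the Variational Inequality $VI(F,\psi)$ asks for $u\in K_\psi\cap H^1_0(\Omega)$ such that
$$
a(u,v-u)\ge\langle F,v-u\rangle\qquad\forall v\in K_\psi\cap H^1_0(\Omega).\tag{1.1}
$$
The constraint set is closed and convex. By the Lions–Stampacchia theorem ([7], Chapter II), there is exactly one solution provided that
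$$
K_\psi\cap H^1_0(\Omega)\neq\emptyset.\tag{1.2}
$$

Let $\mathcal M_b(\Omega)$, the dual of $C_0(\Omega)$, be the space of bounded Radon measures, and let $\mathcal M_b^+(\Omega)$ be its positive cone. For data in this space, equations are solved by duality.

**Definition 1.1** (Stampacchia [11]). For $\mu\in\mathcal M_b(\Omega)$, the *potential* $u_\mu$ is the function of $L^1(\Omega)$ such that
$$
\int_\Omega u_\mu\, g\,dx=\int_\Omega u_g^*\,d\mu\qquad\forall g\in L^\infty(\Omega),
$$
where $u^*_g\in H^1_0(\Omega)\cap C_0(\Omega)$ solves the adjoint equation $\mathcal A^*u_g^*=g$.

We use the following basic facts about the equation (see [11] and [3], Section 2).

* The map $\mu\mapsto u_\mu$ is linear, order preserving, and bounded from $\mathcal M_b(\Omega)$ into $W^{1,q}_0(\Omega)$ for $1<q<N/(N-1)$. Moreover $\mathcal Au_\mu=\mu$ in distributions.
* If $\mu\in\mathcal M_b(\Omega)\cap H^{-1}(\Omega)$, then $u_\mu$ is the variational solution in $H^1_0(\Omega)$.
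* Each $u_\mu$ has a quasi continuous representative that is finite q.e. We always work with this representative.

It follows that
$$
\mu_n\rightharpoonup\mu\ \ *\text{-weakly in }\mathcal M_b(\Omega)\quad\Longrightarrow\quad u_{\mu_n}\to u_\mu\ \text{ in }L^1(\Omega).\tag{1.3}
$$
Indeed, Definition 1.1 gives weak convergence in $L^1(\Omega)$, and Rellich's theorem makes it strong.

**Definition 1.2** ([4]). Let $\mu\in\mathcal M_b(\Omega)$. Call a measure $\nu\in\mathcal M_b^+(\Omega)$ *admissible* if $u_\mu+u_\nu\ge\psi$ q.e. A *solution of the Obstacle Problem* $OP(\mu,\psi)$ is a function $u=u_\mu+u_\lambda$, with $\lambda$ admissible, such that $u\le u_\mu+u_\nu$ q.e. for every admissible $\nu$. The measure $\lambda$ is the *obstacle reaction*.

A solution can exist only if
$$
u_\rho\ge\psi\ \text{ q.e. for some }\rho\in\mathcal M_b(\Omega).\tag{1.4}
$$
Theorem 3.1 of [4] states that this condition is also sufficient.

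The proof in [4] reduces the problem to $\psi\le0$ and approximates the datum. It estimates the reaction first for regular data, using capacitary potentials of $\mathcal A^*$, and then for data in $\mathcal M_b(\Omega)\cap H^{-1}(\Omega)$. It next identifies the solutions of $VI$ and $OP$ for such data, and finally passes to general measures. Along the way it uses the theorem of Boccardo and Murat [2] on the measures obtained by applying $\mathcal A$ to truncated potentials, an approximation lemma of Dal Maso and Malusa, and a lemma of Dal Maso and Garroni on q.e. convergence.

Leone [9] treated nonlinear operators, and Klimsiak [8] treated Dirichlet forms by probabilistic methods. In both works the datum vanishes on sets of zero capacity. For the Laplacian, see Chapter 12 of Ponce's book [10]. One can also regard $u-u_\mu$ as the réduite of $\psi-u_\mu$. That route requires the theory of $\mathcal A$-superharmonic functions (see [5], [6]), including the convergence theorem for their infima and their representation by measures.

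We adopt the point of view of the réduite, but use none of that theory and none of the auxiliary results above. After subtracting $u_\mu$, we truncate the obstacle and solve Variational Inequalities with zero datum. The resulting sequence increases, so the constraint passes to the limit at once. The essential step is to compare the solution $z$ of such an inequality with a potential $u_\nu$, and we do this with the test function
$$
u_\nu\wedge\big(z+\varepsilon(1-\zeta)\big),\qquad\zeta\in C_c^\infty(\Omega),\quad 0\le\zeta\le1 .
$$
It yields one inequality that contains both $z\le u_\nu$ and the bound on the mass of $\mathcal Az$.

The ingredients have precedents. Testing with the minimum of a solution and a supersolution is classical ([7], Chapter II). Lemma 2.1 below is a one-sided variant of the entropy inequality of Bénilan et al. [1]. Truncation of the obstacle appears in the proof of Theorem 5.2 of [4]. A minimum involving $\varepsilon$ times a cut-off function is used in Lemma 7.3 of [4], following Dal Maso and Skrypnik. The fact that a smaller potential has smaller mass underlies Lemma 2.1 of [4]. Our contribution is the combined test function and the resulting short argument.

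Section 2 contains the comparison lemma, Section 3 the existence theorem, and Section 4 the consistency with (1.1).

## 2. Variational Inequalities with zero datum

We first record an energy estimate for potentials.

**Lemma 2.1.** *Let $\nu\in\mathcal M_b^+(\Omega)$, $p\in H^1_0(\Omega)$ and $\varepsilon>0$. Then $\theta:=(u_\nu-p)\wedge\varepsilon$ belongs to $H^1_0(\Omega)$, and*
$$
a(p+\theta,\theta)\le\varepsilon\,\nu(\Omega).\tag{2.1}
$$

*Proof.* Extend $\nu$ by zero, mollify it, and restrict to $\Omega$. This gives bounded functions $f_n\ge0$ with $\int_\Omega f_n\,dx\le\nu(\Omega)$ and $f_n\rightharpoonup\nu$ $*$-weakly.

Put $\theta_n=(u_{f_n}-p)\wedge\varepsilon\in H^1_0(\Omega)$. Almost everywhere on $\{\nabla\theta_n\ne0\}$ we have $\nabla(p+\theta_n)=\nabla u_{f_n}$. Therefore
$$
a(p+\theta_n,\theta_n)=a(u_{f_n},\theta_n)=\int_\Omega f_n\theta_n\,dx\le\varepsilon\,\nu(\Omega).
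$$
In particular $\gamma\|\theta_n\|^2\le\varepsilon\nu(\Omega)+M\|p\|\,\|\theta_n\|$, so $(\theta_n)$ is bounded in $H^1_0(\Omega)$. By (1.3), $\theta_n\to\theta$ in $L^1(\Omega)$. Hence $\theta\in H^1_0(\Omega)$ and $\theta_n\rightharpoonup\theta$ weakly in that space. The functional $w\mapsto a(p+w,w)$ is convex and continuous, hence weakly lower semicontinuous, and (2.1) follows. $\square$

The next lemma is the main step.

**Lemma 2.2.** *Let $\varphi:\Omega\to\overline{\mathbb R}$, let $z$ solve $VI(0,\varphi)$, and let $\nu\in\mathcal M_b^+(\Omega)$ satisfy $u_\nu\ge\varphi$ q.e. Then $\lambda:=\mathcal Az$ belongs to $\mathcal M_b^+(\Omega)$, and*
$$
z=u_\lambda\le u_\nu\ \text{ q.e.},\qquad\lambda(\Omega)\le\nu(\Omega).
$$

*Proof.* Fix $\varepsilon>0$ and $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$. Apply Lemma 2.1 with $p=z-\varepsilon\zeta$. The function
$$
v:=p+\theta=u_\nu\wedge\big(z+\varepsilon(1-\zeta)\big)
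$$
belongs to $H^1_0(\Omega)$, and $v\ge u_\nu\wedge z\ge\varphi$ q.e. Since $v-z=\theta-\varepsilon\zeta$, the Variational Inequality gives
$$
\varepsilon\,a(z,\zeta)\le a(z,\theta).
$$
On the other hand, (2.1) reads
$$
a(z,\theta)+a(\theta,\theta)\le\varepsilon\,\nu(\Omega)+\varepsilon\,a(\zeta,\theta).
$$
We add these two inequalities and use $\varepsilon a(\zeta,\theta)\le\frac\gamma2\|\theta\|^2+\frac{\varepsilon^2M^2}{2\gamma}\|\zeta\|^2$. Dividing by $\varepsilon$, we obtain
$$
a(z,\zeta)+\frac{\gamma}{2\varepsilon}\|\theta\|^2\le\nu(\Omega)+\frac{\varepsilon M^2}{2\gamma}\|\zeta\|^2.\tag{2.2}
$$

Take first $\zeta=0$. Then $\theta^-=(z-u_\nu)^+$ does not depend on $\varepsilon$, while (2.2) gives $\|\theta^-\|^2\le\|\theta\|^2\le2\varepsilon\nu(\Omega)/\gamma$. Letting $\varepsilon\to0$, we get $z\le u_\nu$ a.e., hence q.e.

For general $\zeta$, drop the term containing $\theta$ from (2.2) and let $\varepsilon\to0$. This gives $a(z,\zeta)\le\nu(\Omega)$. Testing the Variational Inequality with $z+\zeta$ gives $a(z,\zeta)\ge0$. So $\lambda=\mathcal Az$ is a nonnegative distribution, hence a Radon measure, and
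$$
\lambda(\Omega)=\sup_\zeta a(z,\zeta)\le\nu(\Omega).
$$
Finally, $\lambda\in\mathcal M_b(\Omega)\cap H^{-1}(\Omega)$, so $z=u_\lambda$. $\square$

## 3. The existence theorem

We can now prove Theorem 3.1 of [4], together with the estimate of Remark 3.2 of that paper.

**Theorem 3.1.** *Let $\mu\in\mathcal M_b(\Omega)$, and let $\psi:\Omega\to\overline{\mathbb R}$ satisfy (1.4). Then $OP(\mu,\psi)$ has exactly one solution. Its reaction $\lambda$ satisfies $\lambda(\Omega)\le\nu(\Omega)$ for every admissible $\nu$. In particular,*
$$
\|\lambda\|_{\mathcal M_b(\Omega)}\le\|(\mu-\rho)^-\|_{\mathcal M_b(\Omega)}.\tag{3.1}
$$

*Proof.* Put $\varphi=\psi-u_\mu$, which is defined q.e. A measure $\nu\in\mathcal M_b^+(\Omega)$ is admissible exactly when $u_\nu\ge\varphi$ q.e. The measure $\nu_0=(\mu-\rho)^-$ is admissible, because
$$
u_\mu+u_{\nu_0}=u_\rho+u_{(\mu-\rho)^+}\ge\psi\quad\text{q.e.}
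$$

Let $k\ge1$ be an integer. By Lemma 2.1 with $p=0$ and $\varepsilon=k$, the function $u_{\nu_0}\wedge k$ belongs to $H^1_0(\Omega)$, and it lies above $\varphi\wedge k$ q.e. Hence $VI(0,\varphi\wedge k)$ has a solution $z_k$. By Lemma 2.2, $z_k=u_{\lambda_k}$ with $\lambda_k=\mathcal Az_k\in\mathcal M_b^+(\Omega)$, and
$$
z_k\le u_\nu,\qquad\lambda_k(\Omega)\le\nu(\Omega)\qquad\text{for every admissible }\nu.\tag{3.2}
$$
Since $u_{\lambda_{k+1}}=z_{k+1}\ge\varphi\wedge k$ q.e., the same lemma with $\nu=\lambda_{k+1}$ gives $z_k\le z_{k+1}$.

By (3.2) with $\nu=\nu_0$, a subsequence of $(\lambda_k)$ converges $*$-weakly to some $\lambda\in\mathcal M_b^+(\Omega)$. By (1.3) and monotonicity, $z_k\nearrow u_\lambda$ a.e. Thus, for every $k$ and every admissible $\nu$,
$$
z_k\le u_\lambda\le u_\nu\quad\text{a.e.}
$$
All three functions are quasi continuous, so these inequalities hold q.e.

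The first inequality gives $u_\lambda\ge\varphi\wedge k$ q.e. for every $k$, so $\lambda$ is admissible. The second then says that $u=u_\mu+u_\lambda$ solves $OP(\mu,\psi)$.

Two solutions lie below each other and so coincide q.e. The reaction is determined by $\lambda=\mathcal Au-\mu$. Finally, (3.2) and the $*$-weak lower semicontinuity of the norm give $\lambda(\Omega)\le\nu(\Omega)$ for every admissible $\nu$. The choice $\nu=\nu_0$ is (3.1). $\square$

**Remark 3.2.** If $\psi\le0$, we may take $\rho=0$. Then (3.1) becomes $\|\lambda\|_{\mathcal M_b(\Omega)}\le\|\mu^-\|_{\mathcal M_b(\Omega)}$, which is Proposition 2.6 of [4].

## 4. Consistency with the classical theory

Lemma 2.2 also gives Theorem 5.2 of [4], with no further approximation.

**Theorem 4.1.** *Let $\mu\in\mathcal M_b(\Omega)\cap H^{-1}(\Omega)$, and let $\psi$ satisfy (1.2) and (1.4). Then $VI(\mu,\psi)$ and $OP(\mu,\psi)$ have the same solution.*

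*Proof.* Let $u$ solve $VI(\mu,\psi)$. Since $u_\mu\in H^1_0(\Omega)$ and $a(u_\mu,\cdot)=\langle\mu,\cdot\rangle$, the function $z=u-u_\mu$ solves $VI(0,\psi-u_\mu)$. The measure $(\mu-\rho)^-$ is admissible, so Lemma 2.2 applies. It shows that $z=u_\lambda$ with $\lambda\in\mathcal M_b^+(\Omega)$, and that $z\le u_\nu$ q.e. for every admissible $\nu$. Since $u\ge\psi$ q.e., the measure $\lambda$ is itself admissible. Hence $u=u_\mu+u_\lambda$ solves $OP(\mu,\psi)$. $\square$

## References

[1] BÉNILAN P., BOCCARDO L., GALLOUËT T., GARIEPY R., PIERRE M., VÁZQUEZ J.L.: An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations. *Ann. Scuola Norm. Sup. Pisa* **22** (1995), 241–273.

[2] BOCCARDO L., MURAT F.: A property of nonlinear elliptic equations when the right-hand side is a measure. *Potential Analysis* **3** (1994), 257–263.

[3] DALL'AGLIO P., DAL MASO G.: Some properties of the solutions of obstacle problems with measure data. arXiv:math/0006012.

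[4] DALL'AGLIO P., LEONE C.: Obstacle problems with measure data. arXiv:math/0006010. Published as: Obstacle problems with measure data and linear operators. *Potential Analysis* **17** (2002), 45–64. Statement numbers refer to the arXiv version.

[5] HEINONEN J., KILPELÄINEN T., MARTIO O.: *Nonlinear potential theory of degenerate elliptic equations.* Clarendon Press, Oxford, 1993.

[6] HERVÉ R.-M.: Quelques propriétés des fonctions surharmoniques associées à une équation uniformément elliptique de la forme $Lu=-\sum_i\partial_i(\sum_j a_{ij}\partial_ju)=0$. *Ann. Inst. Fourier* **15**, 2 (1965), 215–223.

[7] KINDERLEHRER D., STAMPACCHIA G.: *An introduction to variational inequalities and their applications.* Academic Press, New York, 1980.

[8] KLIMSIAK T.: Quasi-regular Dirichlet forms and the obstacle problem for elliptic equations with measure data. arXiv:1503.06402.

[9] LEONE C.: Existence and uniqueness of solutions for nonlinear obstacle problems with measure data. *Nonlinear Analysis* **43** (2001), 199–215.

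[10] PONCE A.C.: *Elliptic PDEs, measures and capacities.* EMS Tracts in Mathematics 23, European Mathematical Society, Zürich, 2016.

[11] STAMPACCHIA G.: Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus. *Ann. Inst. Fourier* **15** (1965), 189–258.
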